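\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WE}{\widetilde{\mathcal{E}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{The Gromov--Witten splitting beyond the semi-simple case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To recover Gromov--Witten invariants from the cyclic homology of the Fukaya category, one has to select a splitting of the Hodge filtration. We show that for every smooth projective variety with nef canonical class, the correct splitting is determined by the connections in the equivariant and Novikov parameters. No such characterisation exists once quantum multiplication by $c_1$ has two eigenvalues. We then ask whether the grading on cohomology supplies the missing information, as it does in the semi-simple case. It does for a large class of iterated blow-ups. For a Fano hypersurface of degree $d\geq3$ in $\PP^{N-1}$ it does precisely when $N\leq 2d$ or $\gcd(N,d)=1$. The first exception is the cubic sevenfold.
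\end{abstract}

\section{Introduction}

Homological mirror symmetry is expected to imply enumerative mirror symmetry. The cyclic open-closed map should identify the negative cyclic homology of $Fuk(X)$ with $QH^*(X)[[u]]$, together with their connections \cite{GPS,Hug}. By Barannikov \cite{Bar}, the genus zero Gromov--Witten invariants can be read off from this module once a splitting of its $u$-adic filtration is chosen. It remains to say which splitting is the right one.

Two answers are known. For Calabi--Yau manifolds, Ganatra--Perutz--Sheridan \cite{GPS} find the splitting from the $\ZZ$-grading and the monodromy weight filtration. For semi-simple categories, Amorim--Tu \cite{AT} show that it is determined by one extra datum, the grading operator. Hugtenburg \cite{Hug} studies a non-semi-simple example, the intersection of two quadrics in $\PP^5$. He conjectures that when the Fukaya category splits, as is expected for blow-ups, the invariants of $X$ are determined by those of the pieces and the three-point invariants of $X$. This paper treats the splitting problem without assuming semi-simplicity or a $\ZZ$-grading.

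\subsection{The quantum TEP-structure}
Let $X$ be a smooth projective variety of dimension $n$ with a K\"ahler class $\omega$. Let $\Lambda$ be the Novikov field and $\theta=Q\partial_Q$. The \emph{quantum TEP-structure} $\E(X,\omega)$ is the module $H^*(X;\Lambda)[[u]]$ with the sesquilinear Poincar\'e pairing and the connection
\begin{equation}
\nabla_\theta=\theta-u^{-1}\omega\star,\qquad \nabla_{\partial_u}=\partial_u+u^{-1}\mu+u^{-2}c_1\star .
\end{equation}
Here $\mu=\frac{p-n}{2}$ on $H^p(X)$. The \emph{Gromov--Witten splitting} $s^{GW}$ is the inclusion of the $u$-independent elements. Cyclic homology knows $\E(X,\omega)$ only up to isomorphism, so it does not come with $s^{GW}$ or $\mu$.

\subsection{Minimal varieties}
Call $X$ \emph{minimal} if $K_X$ is nef. In Section \ref{sec:lef} we construct, for a class of TE-structures which we call \emph{of Lefschetz type}, a splitting which is natural for all morphisms.

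\begin{thm}\label{A}
If $X$ is minimal, then $\E(X,\omega)$ is of Lefschetz type, and its natural splitting is $s^{GW}$.
\end{thm}

In particular, an isomorphism between the quantum TE-structures of two minimal varieties preserves the Gromov--Witten splittings and the operators $\mu$. The Fukaya category of a variety of general type is not $\ZZ$-graded. In the proof, the generalised eigenspaces of the $u$-connection take the place of the missing grading. In the other direction we have:

\begin{thm}\label{B}
If $c_1\star$ has at least two eigenvalues, then $\E(X,\omega)$ has an automorphism which does not preserve $s^{GW}$.
\end{thm}

\subsection{Blow-ups}
In the situation of Theorem \ref{B}, extra data are needed. A homogeneous splitting $s$ induces an operator $\mu^s$ and a connection $D^s$ on $\E/u\E$ (Definition \ref{def:split}). We call the pair $(\mu^s,D^s)$ its \emph{grading data}. For $s^{GW}$ they are $(\mu,\theta)$, so they record the cohomological grading and the constant classes.

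\begin{defi}
We say $(X,\omega)$ is \emph{rigid} if $s^{GW}$ is the only homogeneous, P-compatible splitting of $\E(X,\omega)$ with grading data $(\mu,\theta)$.
\end{defi}

Call a variety \emph{basic} if it is minimal or a projective space. Points and all smooth projective curves are basic.

\begin{thm}\label{C}
Let $X$ be obtained from a basic variety, with any K\"ahler class, by successive blow-ups along basic centres. Choose the size of each blow-up sufficiently small in terms of the previous ones. Then $(X,\omega)$ is rigid.
\end{thm}

This includes all non-ruled surfaces (with such K\"ahler classes), and the blow-up of $\PP^n$ along any curve, Calabi--Yau or canonically polarised submanifold.

\subsection{Fano hypersurfaces}
When $\omega=c_1$, the connection $D^s$ is determined by $\mu^s$ (Remark \ref{rem:mono}). Rigidity is then exactly the statement that the grading operator determines the splitting. It does not hold in general.

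\begin{thm}\label{D}
Let $X\subset\PP^{N-1}$ be a smooth hypersurface of degree $d$, with $3\leq d<N$ and $N\geq5$. Then $(X,c_1)$ is rigid if and only if $N\leq 2d$ or $\gcd(N,d)=1$.
\end{thm}

Thus all these hypersurfaces of dimension at most six are rigid, including the cubic fourfold. For the cubic sevenfold there is a family of splittings with the same grading operator and the same three-point invariants. In that case the R-matrix of \cite{Hug} is not determined by the small quantum connection.

\subsection{Fukaya categories}
\begin{cor}\label{E}
Assume that the cyclic open-closed map of the bulk-deformed Fukaya category of $X$ is an isomorphism of TEP-structures, including the connection in the $Q$-direction.
\begin{enumerate}
\item If $X$ is minimal, this category determines the big quantum cohomology of $X$ as a Frobenius manifold, up to a constant rescaling of the metric.
\item If $(X,\omega)$ is rigid, the same holds for the category together with the grading data.
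\end{enumerate}
\end{cor}

\subsection{Earlier work and scope}
Using a weight filtration to split the Hodge filtration is an idea of Deligne \cite{Del}, and Theorem \ref{A} extends its use in \cite{GPS}. That $c_1\star$ is nilpotent for minimal varieties is used in \cite{KKPY}. Theorem \ref{C} relies on Iritani's decomposition theorem \cite{Ir2}. Related uniqueness results, which prescribe an initial condition at the large volume limit, are in \cite{HYZZ}; here no such condition is imposed. The hypergeometric asymptotics used for Theorem \ref{D} are standard, see for example \cite{Ac,SS}.

These results fall short of the main open problems in the subject. They concern genus zero and formal connections only. We do not construct the cyclic open-closed map, we do not prove the higher genus conjectures of \cite{Hug}, and we say nothing about Stokes data. We also do not show that $c_1\star$ has two eigenvalues for every non-minimal variety. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are unconditional, and only Corollary \ref{E} has a hypothesis on Fukaya categories.

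\subsection{Outline of the paper}
Section \ref{sec:tep} contains the linear algebra of TEP-structures over $\Lambda$. Section \ref{sec:q} proves Theorems \ref{A} and \ref{B}, and Corollary \ref{E}. Blow-ups are treated in Section \ref{sec:bl} and hypersurfaces in Section \ref{sec:hyp}.

\section{TEP-structures over the Novikov field}\label{sec:tep}

Let $\Lambda$ be the field of series $\sum a_iQ^{\lambda_i}$ with $a_i\in\CC$ and real $\lambda_i\to\infty$. It is algebraically closed, and the kernel of any power of $\theta$ is $\CC$. Write $\val$ for its valuation, and $\Lambda_0$, $\Lambda_+$ for the elements with $\val\geq0$, $\val>0$.

\begin{defi}
A \emph{TE-structure} is a finitely generated, free, $\ZZ/2$-graded $\Lambda[[u]]$-module $\E$ with a flat even connection $\nabla_\theta:\E\to u^{-1}\E$, $\nabla_{\partial_u}:\E\to u^{-2}\E$. Set $\WE=\E/u\E$. The \emph{residue} is the endomorphism $\xi$ of $\WE$ induced by $u^2\nabla_{\partial_u}$.

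A \emph{TEP-structure} has in addition a perfect, even, graded symmetric pairing $\E\times\E\to\Lambda[[u]]$. It is sesquilinear, meaning $(g(u)a,b)=g(u)(a,b)=(a,g(-u)b)$, and flat for $\nabla_\theta$ and $u\nabla_{\partial_u}$.
\end{defi}

A linear map is \emph{horizontal} if it commutes with both connections. For $w\in\Lambda$, let $\E^{-w/u}$ be $\Lambda[[u]]$ with $\nabla_{\partial_u}=\partial_u+wu^{-2}$, $\nabla_\theta=\theta-\theta(w)u^{-1}$ and $(1,1)=1$.

\subsection{The eigenvalue decomposition}
\begin{lem}\label{lem:nomaps}
Suppose the residues of $\E$ and $\E'$ have no common eigenvalue. Then a $\Lambda((u))$-linear map $F:\E[u^{-1}]\to\E'[u^{-1}]$ commuting with $\nabla_{\partial_u}$ is zero.
\end{lem}
\begin{proof}
If $F\neq0$, its lowest coefficient $F_0\neq0$ satisfies $F_0\xi=\xi'F_0$. This is impossible.
\end{proof}

By Levelt's theorem (see \cite[Section 2.1]{Hug}), there is a unique decomposition $\E=\bigoplus_w\E_w$ which is invariant under $u^2\nabla_{\partial_u}$ and lifts the generalised eigenspaces of $\xi$.

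\begin{lem}\label{lem:hlt}
This is a decomposition of TE-structures. For a TEP-structure it is orthogonal.
\end{lem}
\begin{proof}
Let $\Pi$ be the projection to $\E_w$. The commutator $[\nabla_\theta,\Pi]$ is $\Lambda((u))$-linear and commutes with $\nabla_{\partial_u}$. As $\Pi^2=\Pi$, it interchanges the kernel and image of $\Pi$. So it vanishes by Lemma \ref{lem:nomaps}. The pairing gives a horizontal map from $\E_w$ to the sesquilinear dual of $\E_{w'}$, whose residue has the single eigenvalue $w'$. It vanishes for $w\neq w'$.
\end{proof}

\begin{lem}\label{lem:rank1}
A TEP-structure of rank one with an even generator is isomorphic to some $\E^{-w/u}$. Its horizontal endomorphisms are the constants.
\end{lem}
\begin{proof}
After multiplying the generator $e$ by a unit, we have $\nabla_{\partial_u}e=(wu^{-2}+au^{-1})e$ with $a\in\Lambda$. The unit $c=(e,e)$ satisfies $u\partial_uc=2ac$. Hence $a=0$ and $c\in\Lambda$, and we may rescale so that $c=1$. Flatness of the connection gives $\nabla_\theta e=(b-\theta(w)u^{-1})e$ with $b\in\Lambda$. Flatness of the pairing gives $b=0$. The last claim is clear.
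\end{proof}

\subsection{Splittings}
\begin{defi}\label{def:split}
A \emph{splitting} is an even $\Lambda$-linear section $s:\WE\to\E$ of the projection. It gives an isomorphism $\Phi_s:\WE[[u]]\to\E$. It is \emph{P-compatible} if the pairing takes values in $\Lambda$ on $\im s$. It is \emph{homogeneous} if
\begin{equation}\label{eq:hom}
\Phi_s^*\nabla_\theta=D^s+u^{-1}A,\qquad\Phi_s^*\nabla_{\partial_u}=\partial_u+u^{-1}\mu^s+u^{-2}\xi ,
\end{equation}
for a connection $D^s$ and endomorphisms $A$, $\mu^s$ of $\WE$.
\end{defi}

Note that $A$ and $\xi$ do not depend on $s$. Let $U(\E)$ be the group of even horizontal automorphisms of $\E$ which preserve the pairing and are the identity modulo $u$.

\begin{lem}\label{lem:torsor}
The group $U(\E)$ acts simply transitively on the homogeneous, P-compatible splittings with given grading data, if there are any. So $(X,\omega)$ is rigid if and only if $U(\E(X,\omega))$ is trivial.
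\end{lem}
\begin{proof}
If $s$ is such a splitting and $R\in U(\E)$, then so is $R\circ s$, and it determines $R$. If $s'$ is another one, the connections \eqref{eq:hom} and the pairings for $s$ and $s'$ agree. Thus $\Phi_{s'}\Phi_s^{-1}\in U(\E)$.
\end{proof}

\begin{rem}\label{rem:mono}
For homogeneous splittings $s,s'$, write $\Phi_s^{-1}\Phi_{s'}=1+uR_1+\cdots$. Then $\mu^{s'}-\mu^s=[\xi,R_1]$ and $D^{s'}-D^s=[A,R_1]$. When $\omega=c_1$ we have $A=-\xi$, so $\mu^{s'}=\mu^s$ implies $D^{s'}=D^s$.
\end{rem}

\subsection{Structures of Lefschetz type}\label{sec:lef}
For $a\in\frac12\ZZ$, let $V_a\subset\E[u^{-1}]$ be the $\CC$-vector space of elements killed both by a power of $\nabla_\theta$ and by a power of $u\nabla_{\partial_u}-a$. Then $\nabla_\theta$ restricts to a locally nilpotent operator $M$ on $V_a$. Its weight filtration is
\begin{equation}\label{eq:W}
W_kV_a=\sum_{j\geq0}\ker M^{k+j+1}\cap\im M^j ,
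\end{equation}
where $\ker M^i=0$ for $i\leq0$. Define
\begin{equation}
\OO(\E)=\sum_a\Lambda\cdot W_{-2a-1}V_a\ \subset\ \E[u^{-1}].
\end{equation}
Multiplication by $u^{-1}$ is an isomorphism $V_a\to V_{a-1}$ commuting with $M$. Hence $u^{-1}\OO(\E)\subset\OO(\E)$.

\begin{defi}
We say $\E$ is \emph{of Lefschetz type} if $\xi$ is nilpotent and $\E[u^{-1}]=\E\oplus\OO(\E)$. In that case $\E\cap u\OO(\E)$ maps isomorphically to $\WE$, and we call the inverse map the \emph{natural splitting}.

We say $\E$ is \emph{pure} if it is a direct sum of structures $\E^{-w/u}\otimes\mathcal L$ with $\mathcal L$ of Lefschetz type.
\end{defi}

For example, the trivial structure $\E^0$ has $V_a=\CC u^a$ for $a\in\ZZ$ and $M=0$. So $\OO=u^{-1}\Lambda[u^{-1}]$, and $\E^0$ is of Lefschetz type.

\begin{prop}\label{prop:nat}
A horizontal map between structures of Lefschetz type commutes with the natural splittings. If $\E$ is pure, every horizontal map $f:\E\to\E$ with image in $u\E$ is zero.
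\end{prop}
\begin{proof}
A horizontal map $f:\E\to\E'$ preserves the spaces $V_a$ and commutes with $M$. By \eqref{eq:W} it sends $\OO(\E)$ to $\OO(\E')$. Thus it sends $\E\cap u\OO(\E)$ to $\E'\cap u\OO(\E')$, which is the first claim.

If moreover $f(\E)\subset u\E'$, then $f$ sends the generating subspace $\E\cap u\OO(\E)$ into $u\E'\cap u\OO(\E')=0$. For pure $\E$, apply this to the components of $f$ between summands with equal $w$. The other components vanish by Lemma \ref{lem:nomaps}.
\end{proof}

\section{The quantum TEP-structure}\label{sec:q}

The induction in Section \ref{sec:bl} needs bulk parameters. Write $H=H^*(X;\CC)$. Let $\tau=\sum_j\tau_{2j}$ with $\tau_{2j}\in H^{2j}(X;\Lambda)$. Call $\tau$ \emph{$\delta$-bounded} if $\val\tau_2\geq0$ and $\val\tau_{2j}\geq-\delta$ for $j\geq2$. Call it \emph{$\delta$-small} if also $\val\tau_2>0$.

A three-point function in class $\beta$ can have at most $n+c_1\cdot\beta$ further insertions of degree $\geq4$. Therefore, using the divisor equation for $\tau_2$, the product $\star_\tau$ converges for $\delta$-bounded $\tau$ whenever $\omega-\delta c_1$ is K\"ahler. Let $\E(X,\omega,\tau)$ be $H\otimes\Lambda[[u]]$ with
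\begin{equation}
\nabla_\theta=\theta-u^{-1}(\omega+\theta\tau)\star_\tau,\qquad
\nabla_{\partial_u}=\partial_u+u^{-1}\mu+u^{-2}\Big(c_1+\sum_j(1-j)\tau_{2j}\Big)\star_\tau .
\end{equation}
The component $\tau_0$ has the effect of tensoring with $\E^{-\tau_0/u}$.

\subsection{Minimal varieties}
Theorem \ref{A} is the case $\tau=0$ of the following.

\begin{prop}\label{prop:min}
Let $X$ be minimal and let $\tau$ be $\delta$-bounded for some $\delta$, with $\tau_0=0$. Then $\E(X,\omega,\tau)$ is of Lefschetz type, and its natural splitting is $s^{GW}$.
\end{prop}
\begin{proof}
Every effective class has $c_1\cdot\beta\leq0$. So at most $n$ insertions of degree $\geq4$ occur, and the product converges for all $\delta$. Multiplication by a class of degree $2j$ raises degrees by at least $2j$. In particular the residue is nilpotent.

Let $e_i$, $e^i$ be dual bases of $H$. Recall the fundamental solution
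\begin{equation}
L(\alpha)=\alpha+\sum_{(\beta,m)\neq(0,0)}\sum_i\frac{Q^{\omega\cdot\beta}}{m!}\Big\langle\frac{\alpha}{u-\psi},\tau,\dots,\tau,e_i\Big\rangle_{0,m+2,\beta}e^i .
\end{equation}
It satisfies $\nabla\circ L=L\circ\nabla^{cl}$ (see \cite[Section 2]{Ir1}, with $z=-u$), where
\begin{equation}
\nabla^{cl}_\theta=\theta-u^{-1}\omega\cup,\qquad u\nabla^{cl}_{\partial_u}=u\partial_u+\mu+u^{-1}c_1\cup .
\end{equation}
By the dimension axiom, a term with $u^{-k}$ and insertions $\tau_{2j_1},\dots,\tau_{2j_m}$ raises the degree by
\[
2k-2c_1\cdot\beta+2\sum_l(j_l-1)\ \geq\ 2k .
\]
Hence $L$ is a polynomial in $u^{-1}$ with constant term $1$, and $L-1$ is nilpotent. So $L$ is an automorphism of $H\otimes\Lambda((u))$ which preserves $u^{-1}H\otimes\Lambda[u^{-1}]$. It therefore suffices to show that this subspace is $\OO$ for the connection $\nabla^{cl}$.

The operator $u^{-1}\omega\cup$ is nilpotent and commutes with $\theta$. So the elements killed by a power of $\nabla^{cl}_\theta$ form $H((u))$. The operator $u^{-1}c_1\cup$ is nilpotent and commutes with $u\partial_u+\mu$. Thus
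\begin{equation}
V_a=\bigoplus_{p}H^p\,u^{a-(p-n)/2},
\end{equation}
where $p$ runs over the degrees for which the exponent is an integer. On this space $M=-u^{-1}\omega\cup$. By hard Lefschetz, $W_kV_a$ is the sum of the terms with $p\geq n-k$. For $k=-2a-1$ these are exactly the terms with a negative power of $u$. So $\OO=u^{-1}H\otimes\Lambda[u^{-1}]$, as required.
\end{proof}

\subsection{Two eigenvalues}
\begin{proof}[Proof of Theorem \ref{B}]
Choose an eigenvalue $w$ of $c_1\star$. Let $\sigma$ act by $1$ on $\E_w$ and by $-1$ on the other summands. By Lemma \ref{lem:hlt}, it is an automorphism of the TEP-structure. Modulo $u$ it equals $(2e-1)\star$, where the idempotent $e\neq0,1$ is a polynomial in $c_1$.

Suppose $\sigma$ preserves the image of $s^{GW}$. Then its matrix is independent of $u$. Since it commutes with $\nabla_{\partial_u}$, it commutes with $\mu$. So $\sigma(1)=2e-1$ lies in $H^0(X;\Lambda)=\Lambda$. This forces $e\in\{0,1\}$, a contradiction.
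\end{proof}

\subsection{Big quantum cohomology}
\begin{proof}[Proof of Corollary \ref{E}]
In both cases the data determine $s^{GW}$ at the origin of the bulk parameter space. What follows is Barannikov's construction \cite{Bar}.

Let $t$ be formal coordinates on $H$. Parallel transport from the origin solves $\partial_{t_i}P=u^{-1}(e_i\star_t)P$ with $P(0)=1$. Each Taylor coefficient of $P$ and of $P^{-1}$ is therefore a polynomial in $u^{-1}$. So parallel transport carries $u^{-1}H\otimes\Lambda[u^{-1}]$ to the corresponding subspace over $\Lambda[[t]]$. This determines $s^{GW}$ for all $t$, and with it the constant sections $H\subset\E$ and the operator $\mu$.

The unit spans the $(-n/2)$-eigenspace of $\mu$ on $H$, so it is determined up to a constant. The map $v\mapsto-u\nabla_v1$ identifies the flat vector fields with $H$. The product is then given by $-u\nabla$ and the metric by the pairing. Rescaling the unit only rescales the metric.
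\end{proof}

\section{Blow-ups}\label{sec:bl}

\begin{lem}\label{lem:basic}
Let $Z$ be basic. For $\delta$ sufficiently small, locally uniformly in $\omega$, the structure $\E(Z,\omega,\tau)$ is pure for all $\delta$-bounded $\tau$.
\end{lem}
\begin{proof}
We may assume $\tau_0=0$. For minimal $Z$, use Proposition \ref{prop:min}.

For $Z=\PP^m$, let $a$ be the area of a line, put $\kappa=Q^{a/(m+1)}$, and take $\delta<\val\kappa$. Use the basis $\kappa^{-i}h^i$, where $h$ is the hyperplane class. By homogeneity, the matrix of $\kappa^{-1}\xi$ depends only on $e^{\tau_2}$ and on the $\kappa^{j-1}\tau_{2j}$ with $j\geq2$. The latter have positive valuation. So modulo $\Lambda_+$ this matrix is multiplication by $(m+1)h$ on $\CC[h]/(h^{m+1}-b)$, for some $b\neq0$. Its eigenvalues are distinct, and Lemmas \ref{lem:hlt} and \ref{lem:rank1} apply.
\end{proof}

Let $\varphi:\widetilde X\to X$ be the blow-up along a smooth connected $Z$ of codimension $c\geq2$. Write $N_Z$ for the normal bundle and $E$ for the exceptional divisor. Let $\mathbf Q$ be the Novikov variable of $X$, and $\widetilde\tau$ a formal bulk parameter for $\widetilde X$. Consider the graded ring
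\[
S=\CC[u]((q^{-1/(2c-2)}))[[\mathbf Q,\widetilde\tau]].
\]
The degrees are $|u|=2$, $|q|=2(c-1)$ and $|\mathbf Q^\beta|=2c_1(X)\cdot\beta$, and a coordinate on $H^{p}(\widetilde X)$ has degree $2-p$. The Novikov variables of $\widetilde X$ and $Z$ are sent to
\[
\mathbf Q^{\varphi_*\beta}q^{-E\cdot\beta}\qquad\text{and}\qquad\mathbf Q^{\beta}q^{-c_1(N_Z)\cdot\beta/(c-1)}
\]
respectively. We use the following theorem, with $z=-u$.

\begin{thm}[{Iritani \cite[Theorem 5.18]{Ir2}}]\label{thm:ir}
There are classes $\tau(\widetilde\tau)$ on $X$ and $\varsigma_i(\widetilde\tau)$ on $Z$, for $0\leq i\leq c-2$, with $u$-independent coefficients in $S$ and homogeneous of degree $2$. There is an isomorphism over $S$
\[
\Psi:QDM(\widetilde X)\to\tau^*QDM(X)\oplus\bigoplus_i\varsigma_i^*QDM(Z)
\]
of quantum $D$-modules, whose components are homogeneous. It commutes with the connections in $u$, $q$, $\mathbf Q$ and $\widetilde\tau$. At $\mathbf Q=\widetilde\tau=0$ one has $\tau=q^{-1}[Z]+O(q^{-2})$.
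\end{thm}

Say that $(X,\omega)$ has \emph{property $(*)$} if, for some $\delta>0$, the structure $\E(X,\omega,\tau)$ is defined and pure for all $\delta$-small $\tau$.

\begin{prop}\label{prop:bl}
Suppose $(X,\omega)$ has property $(*)$ and $Z$ is basic. Then $(\widetilde X,\varphi^*\omega-\epsilon E)$ has property $(*)$ for all sufficiently small $\epsilon>0$.
\end{prop}
\begin{proof}
Put $\eta=\epsilon/(c-1)$ and $\widetilde\omega=\varphi^*\omega-\epsilon E$. For small $\epsilon$, the classes
\[
\widetilde\omega,\qquad\widetilde\omega-\tfrac\eta2c_1(\widetilde X),\qquad\omega-\eta c_1(X),\qquad\omega_Z:=\omega|_Z-\eta c_1(N_Z)
\]
are all K\"ahler. Let $\widetilde\tau$ be $\eta/2$-small. We may assume $\widetilde\tau_0=0$. Substitute this value of $\widetilde\tau$, together with $q=Q^\epsilon$ and $\mathbf Q^\beta=Q^{\omega\cdot\beta}$, in Theorem \ref{thm:ir}.

To check convergence, consider a homogeneous element of $S$ of degree $2l$. In each of its monomials, the power of $q$ is determined by the other factors. Take a monomial containing $u^k$, $\mathbf Q^\beta$, and coordinates of $\widetilde\tau$ in degrees $2j_1,\dots,2j_m$. Its valuation is at least
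\begin{equation}\label{eq:val}
\eta(l-k)+(\omega-\eta c_1(X))\cdot\beta+\sum_{i=1}^m\big(\val\widetilde\tau_{2j_i}+\eta(j_i-1)\big).
\end{equation}
Each term of the last sum is bounded below by a fixed positive number. So for fixed $k$, only finitely many monomials have valuation below any given bound. Thus $\tau$ and the $\varsigma_i$ converge in $\Lambda$, and $\Psi$ and $\Psi^{-1}$ converge to matrices over $\Lambda[[u]]$. We obtain an isomorphism of TE-structures
\begin{equation}\label{eq:dec}
\E(\widetilde X,\widetilde\omega,\widetilde\tau)\cong\E(X,\omega,\tau)\oplus\bigoplus_i\E(Z,\omega_Z,\varsigma_i).
\end{equation}

The coefficients of $\tau$ and $\varsigma_i$ in $H^{2j}$ have $l=1-j$ and $k=0$. By \eqref{eq:val}, these classes are $n\eta$-bounded. The initial value of $\tau$ has no component in $H^2$, so $\tau$ is $n\eta$-small. For small $\epsilon$, the first summand of \eqref{eq:dec} is therefore pure by hypothesis. The others are pure by Lemma \ref{lem:basic}.
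\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{lem:basic}, Proposition \ref{prop:bl} and induction, $\E=\E(X,\omega)$ is pure. If $R\in U(\E)$, then $R-1$ is horizontal with image in $u\E$. It vanishes by Proposition \ref{prop:nat}. Now apply Lemma \ref{lem:torsor}.
\end{proof}

\section{Fano hypersurfaces}\label{sec:hyp}

Let $X$ be as in Theorem \ref{D}, so $n=N-2$. Let $r=N-d$ be its index and $h$ the hyperplane class. The Novikov monomial of a line is $y=Q^r$. Note that $\gcd(N,d)=\gcd(r,d)$, and that $N>2d$ means $r>d$.

If $r=1$, we tensor $\E(X,c_1)$ with $\E^{-d!y/u}$, which does not change the group $U$. Call the resulting structure $\E$ in all cases. Set
\[
\Delta=r^{-1}\nabla_\theta,\qquad Gr=\nabla_\theta+u\nabla_{\partial_u}=\theta+u\partial_u+\mu,\qquad t=(-u)^r/y .
\]
We use Givental's mirror theorem \cite{Giv}, and the action of $h\star$ on primitive cohomology (see \cite{She}). They give an orthogonal decomposition $\E=\E_{amb}\oplus\mathcal P$ with the following properties.
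\begin{itemize}
\item $\mathcal P=H^n_{prim}\otimes\Lambda[[u]]$, and the elements of $H^n_{prim}$ are flat for both connections.
\item $\E_{amb}$ has the basis $(u\Delta)^k1$ for $0\leq k\leq N-2$. We have $Gr(1)=-\frac n2\cdot1$ and
\begin{equation}\label{eq:qde}
t\,\Delta^{N-1}1=d^d\prod_{i=1}^{d-1}(\Delta+i/d)\,1 .
\end{equation}
\end{itemize}
Modulo $u$, the operator $-u\Delta=\xi/r$ on $\E_{amb}$ is cyclic with characteristic polynomial $x^{d-1}(x^r-d^dy)$. So $\E_{amb}$ is the sum of $r$ structures of rank one, with distinct non-zero residues, and a structure $\F$ of rank $d-1$ with nilpotent residue. By Lemmas \ref{lem:nomaps} and \ref{lem:rank1},
\begin{equation}
U(\E)=U(\F\oplus\mathcal P).
\end{equation}

\subsection{The nilpotent summand}
\begin{lem}\label{lem:F}
The space $\F[u^{-1}]$ has a basis $v_1,\dots,v_{d-1}$, defined over $\CC(y)((u))$, with
\begin{equation}\label{eq:v}
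\Delta v_j=-\tfrac jd\,v_j,\qquad u\nabla_{\partial_u}v_j=\big(\tfrac{rj}d-\tfrac n2\big)v_j .
\end{equation}
The lattice $\F$ has the basis $(u\Delta)^k\zeta$ for $0\leq k\leq d-2$, where $\zeta=\sum_j\phi_j(t)v_j$ and $\phi_j\in1+t\CC[[t]]$.
\end{lem}
\begin{proof}
Let $\mathcal M$ be the $\Lambda((u))$-module with basis $v_j$ and the connection \eqref{eq:v}. Then $Gr(v_j)=-\frac n2v_j$. The element $\sum_ka_kt^kv_j$ with $a_0=1$ solves \eqref{eq:qde} if and only if
\[
(-k-j/d)^{N-1}a_k=d^d\prod_{i=1}^{d-1}\big(-k-1+(i-j)/d\big)\,a_{k+1}\qquad(k\geq0).
\]
The product on the right is never zero, so this defines $\phi_j$.

The assignment $\Delta^k1\mapsto\Delta^k\zeta$ is then a horizontal map $\E_{amb}[u^{-1}]\to\mathcal M$. We have
\begin{equation}\label{eq:vdm}
(u\Delta)^k\zeta=u^k\sum_j\big((-j/d)^k+O(u^r)\big)v_j ,
\end{equation}
so the map is surjective by Vandermonde's determinant. It kills the rank one summands by Lemma \ref{lem:nomaps}. Comparing ranks, it identifies $\F[u^{-1}]$ with $\mathcal M$, and the $\F$-component of $1$ with $\zeta$. This component is a cyclic vector for $u\Delta$ modulo $u$, which gives the basis of $\F$.

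Finally, the projection to $\F$ is defined over $\CC(y)$, since the eigenvalue $0$ lies in that field. So the same holds for the $v_j$.
\end{proof}

Expand elements of $\F[u^{-1}]$ in the basis $v_j$. By \eqref{eq:vdm}, and the linear independence of the functions $j^k$ on $\{1,\dots,d-1\}$ for $k\leq d-2$, we get:

\begin{lem}\label{lem:lead}
The lowest order term of a non-zero element of $u\F$ has the form $u^\ell\sum_jP(j)v_j$, where $\ell\geq1$ and $P$ is a non-zero polynomial over $\Lambda$ of degree at most $\ell-1$.
\end{lem}

By \eqref{eq:v}, a horizontal endomorphism of $\F[u^{-1}]$ is a sum of maps
\begin{equation}\label{eq:fs}
v_{b+s}\mapsto c_s(b)\,u^{rs/d}y^{-s/d}v_b,\qquad c_s(b)\in\CC,
\end{equation}
over those $s$ with $rs/d\in\ZZ$. Here $c_s(b)=0$ unless $1\leq b+s\leq d-1$. Similarly, a horizontal map $\F[u^{-1}]\to\mathcal P[u^{-1}]$ has the form
\begin{equation}\label{eq:fp}
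v_a\mapsto u^{ra/d-n/2}y^{-a/d}p_a,\qquad p_a\in H^n_{prim},
\end{equation}
with $p_a=0$ unless the exponent of $u$ is an integer.

\subsection{The rigid cases}
\begin{prop}
If $U(\E)$ is non-trivial, then $r>d$ and $\gcd(r,d)>1$.
\end{prop}
\begin{proof}
There is a non-zero even horizontal endomorphism $f$ of $\F\oplus\mathcal P$ which is divisible by $u$. We consider its four components. The component $\mathcal P\to\mathcal P$ is a constant matrix, hence zero.

Suppose the component $\F\to\F$ is non-zero, and let $s$ be least with $c_s\neq0$ in \eqref{eq:fs}. The lowest order term of the image of $\zeta$ is
\[
u^{rs/d}y^{-s/d}\sum_bc_s(b)v_b .
\]
By Lemma \ref{lem:lead} we have $s\geq1$, and $c_s$ is a non-zero polynomial of degree less than $rs/d$. It vanishes at the $s$ points $d-s,\dots,d-1$. So $s<rs/d$, that is $r>d$. As $d$ divides $rs$ and $1\leq s<d$, we also have $\gcd(r,d)>1$.

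Suppose the component $\F\to\mathcal P$ is non-zero. Then $n$ is even, because $f$ is even. Let $a$ be least with $p_a\neq0$ in \eqref{eq:fp}. The image of $\zeta$ has order $ra/d-n/2$, which must be a positive integer. Hence $d$ divides $ra$, so $\gcd(r,d)>1$. Moreover $r>ra/d\geq N/2$, so $r>d$.

The component $\mathcal P\to\F$ reduces to the previous case by taking adjoints.
\end{proof}

\subsection{The non-rigid cases}
Now assume $r>d$ and $g=\gcd(r,d)>1$. It suffices to find a non-zero even horizontal $f$ which is divisible by $u$ and satisfies $f^*=-f$. Then $\exp(f)$ is a non-trivial element of $U(\E)$.

\begin{lem}\label{lem:pair}
The lattice $\F$ consists of the series $\sum_{k\geq0}u^k\sum_jP_k(j)v_j$ with $P_k$ a polynomial of degree at most $k$. We have $(v_a,v_b)=0$ unless $a+b=d$, and
\[
(v_a,v_{d-a})=\kappa_a\,u^{2-d}y^{-1},\qquad\kappa_a=C(-1)^a\binom{d-2}{a-1},\quad C\neq0 .
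\]
\end{lem}
\begin{proof}
Let $\F'$ be the module of such series. It has the basis $w_k=u^k\sum_jj^kv_j$ for $0\leq k\leq d-2$, and it contains every $u^{d-2}v_j$. Since $r>d$, the error terms in \eqref{eq:vdm} lie in $u\F'$. So $\F=\F'$ by Nakayama's lemma.

By flatness, $(v_a,v_b)$ is a constant multiple of $y^{-(a+b)/d}u^{r(a+b)/d-n}$. It lies in $\CC(y)((u))$, so it vanishes unless $a+b=d$. In that case the exponent of $u$ is $r-n=2-d$.

The condition $(w_k,w_0)\in\Lambda[[u]]$ gives $\sum_aa^k\kappa_a=0$ for $0\leq k\leq d-3$. These equations determine the $\kappa_a$ up to a common factor, and the alternating binomial coefficients solve them.
\end{proof}

Put $s=d/g$ and $m=r/g$. Then $1\leq s\leq d-2$ and $m>s$. Let
\[
\pi(b)=\prod_{i=1}^s(d-i-b).
\]
For a complex polynomial $e$ of degree at most $m-s-1$, let $f_e$ be the map \eqref{eq:fs} with $c_s=\pi e$. As $\pi$ vanishes at $d-s,\dots,d-1$, we have
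\[
f_e\Big(u^k\sum_jP(j)v_j\Big)=u^{k+m}y^{-s/d}\sum_{b=1}^{d-1}\pi(b)e(b)P(b+s)\,v_b .
\]
If $\deg P\leq k$, the polynomial on the right has degree at most $k+m-1$. So $f_e(\F)\subset u\F$ by Lemma \ref{lem:pair}.

Next we compute the adjoint. For $1\leq b\leq d-1-s$, write $b'=d-s-b$. The adjoint of a map \eqref{eq:fs} has the same form, with coefficients $c_s^*$. Comparing $(fv_{b+s},v_{d-b})$ with $(v_{b+s},f^*v_{d-b})$ gives
\[
c_s^*(b')=(-1)^m\,c_s(b)\,\kappa_b/\kappa_{b+s}.
\]
By Lemma \ref{lem:pair} we have $\kappa_b/\kappa_{b+s}=(-1)^s\pi(b')/\pi(b)$. Therefore
\begin{equation}
f_e^*=f_{e^*},\qquad e^*(b)=(-1)^{m+s}e(d-s-b).
\end{equation}
There are three cases.
\begin{enumerate}
\item Suppose $m+s$ is odd. Take $f=f_e$ with $e=1$.
\item Suppose $m+s$ is even and $d-1-s\geq2$. Then $m-s\geq2$, so we may take $f=f_e$ with $e(b)=2b-d+s$. This is non-zero for some $b$ with $1\leq b\leq d-1-s$.
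\item Suppose $m+s$ is even and $d-1-s=1$. Then $(d,s)$ is $(4,2)$ or $(3,1)$. In the first case $g=2$ forces $m$ to be odd, so that case does not occur. Thus $d=3$, and $r=3m$ with $m\geq3$ odd. Now $n=r+1$ is even and
\[
2r/3-n/2=(m-1)/2
\]
is a positive integer. Let $f_0$ be the map \eqref{eq:fp} with $p_1=0$ and $p_2\neq0$. It sends $\F$ into $u\mathcal P$. Take $f=f_0-f_0^*$.
\end{enumerate}
In each case $f$ is non-zero, horizontal, divisible by $u$ and anti-self-adjoint. Together with Lemma \ref{lem:torsor}, this completes the proof of Theorem \ref{D}. \qed

\begin{eg}
For the cubic sevenfold we have $d=3$, $r=6$, $s=1$ and $m=2$. The maps
\[
R_\lambda:\quad v_1\mapsto v_1,\qquad v_2\mapsto v_2+\lambda u^2y^{-1/3}v_1\qquad(\lambda\in\CC),
\]
extended by the identity on the other summands, lie in $U(\E)$. The splittings $R_\lambda\circ s^{GW}$ are pairwise distinct, homogeneous and P-compatible. All of them have grading operator $\mu$.
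\end{eg}

\begin{thebibliography}{99}
\bibitem{Ac} P.~Acosta, \emph{Asymptotic expansion and the LG/(Fano, general type) correspondence}, arXiv:1411.4162.
\bibitem{AT} L.~Amorim and J.~Tu, \emph{Categorical primitive forms of Calabi--Yau $A_\infty$-categories with semi-simple cohomology}, arXiv:1909.05319.
\bibitem{Bar} S.~Barannikov, \emph{Quantum periods I. Semi-infinite variations of Hodge structures}, arXiv:math/0006193.
\bibitem{Del} P.~Deligne, \emph{Local behavior of Hodge structures at infinity}, in Mirror Symmetry II, AMS/IP, 1997.
\bibitem{GPS} S.~Ganatra, T.~Perutz and N.~Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.
\bibitem{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Internat. Math. Res. Notices (1996), 613--663.
\bibitem{HYZZ} T.~Hinault, T.~Y.~Yu, C.~Zhang and S.~Zhang, \emph{Decomposition and framing of F-bundles and applications to quantum cohomology}, arXiv:2411.02266.
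\bibitem{Hug} K.~Hugtenburg, \emph{The cyclic open-closed map, u-connections and R-matrices}, arXiv:2205.13436.
\bibitem{Ir1} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009), 1016--1079.
\bibitem{Ir2} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.
\bibitem{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.
\bibitem{SS} F.~Sanda and Y.~Shamoto, \emph{An analogue of Dubrovin's conjecture}, Ann. Inst. Fourier 70 (2020), 621--682.
\bibitem{She} N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES 124 (2016), 165--317.
\end{thebibliography}
\end{document}
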